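\documentclass[a4paper, 11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Lie-theoretic exponential functionals of Brownian motion:\\ a short proof by stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eqlaw{\stackrel{\mathcal L}{=}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\afrak{{\mathfrak a}}
\def\nfrak{{\mathfrak n}}
\def\Upos{U^{w_0}_{>0}}
\def\Npos{N^{w_0}_{>0}}
\def\bi{{\bf i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Chhaibi's conditional representation theorem for hypoelliptic Brownian motion on the Borel subgroup of a semi-simple group. The exit law of this process and the associated beta-gamma identities follow.

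The original proof depends on an inversion lemma from the path model for geometric crystals. We obtain the inversion from two observations: the Borel subgroup fixes a flag, and a certain process of Lusztig parameters has time-independent marginals. What remains is a computation with $2\times 2$ matrices and the time reversal of one real diffusion. Dufresne's identity comes out as a special case instead of being assumed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a complex semi-simple group, with lower Borel subgroup $B=NH$ and upper Borel subgroup $B^+=HU$. Let $\afrak$ be the real part of the Lie algebra of $H$. Biane, Bougerol and O'Connell \cite{BBO} attach to a path $\pi$ in $\afrak$ a path
$$B_t(\pi)=N_t(\pi)\,e^{\pi_t}$$
in $B$, where the entries of $N_t(\pi)\in N$ are iterated integrals of exponentials of $\pi$. If $\pi$ is a Brownian motion $X^{(\mu)}$ with drift $\mu$ in the Weyl chamber, then $N_t$ has a limit $N_\infty(X^{(\mu)})$, whose distribution is called the exit law.

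Chhaibi \cite{Chh,thesis} proved that conditioning on $N_\infty(X^{(\mu)})$ is realized by an explicit transform $T_g$ of a Brownian motion with drift $w_0\mu$. This is the conditional representation theorem. He deduced that the exit law is described by independent gamma variables, which extends Dufresne's identity \cite{Duf} to every root system, and that braid moves produce identities in law between gamma variables.

To our knowledge his is the only proof available. It factors $T_g$ along a reduced word and applies to each factor the opposite drift theorem of Matsumoto and Yor \cite{MY}, which comes from Dufresne's identity by an enlargement of filtration. The main task is then to compute $N_\infty$ on the transformed path. For this it invokes the inversion lemma for Lusztig parameters in the path model for geometric crystals \cite[Theorem 8.16]{crystals}, together with its extension to an infinite horizon \cite[Subsection 8.5]{crystals}. Finally, a criterion in terms of generalized minors shows that $N_\infty$ is totally positive.

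We keep the factorization and dispense with the path model, the enlargement of filtration and the minors. The idea is to retain the upper triangular factor $g_t$ in the Gauss decomposition
$$g\,B_t(\pi)=B_t(T_g\pi)\,g_t .$$
Let both sides act on the point of $G/B^+$ that is fixed by $B$. The factor $B_t(\pi)$ disappears, and we are left with an exact formula at each finite time:
\begin{equation}\label{eq:intro}
\Theta(g)=N_t(\eta)\cdot e^{\eta_t}\,\Theta(g_t)\,e^{-\eta_t},\qquad \eta=T_g\pi .
\end{equation}
Here $\Theta(g)\in N$ is the lower unipotent part of $g\bar w_0$. For Brownian $\pi$ and suitable gamma parameters in $g$, each parameter of $g_t$ has a law that does not depend on $t$. Since $\eta_t$ goes to infinity inside the Weyl chamber, the conjugation in \eqref{eq:intro} sends $\Theta(g_t)$ to the identity. Hence $N_\infty(\eta)=\Theta(g)$, which is the required inversion.

Theorems \ref{thm:conditional}, \ref{thm:exit} and \ref{thm:betagamma} below are Chhaibi's, and several of our tools are known. The Gauss decomposition above is studied in \cite[Proposition 6.4]{BBO2} and \cite[Section 5]{crystals}. In rank one we use the time reversal argument behind the Brownian Burke theorem of O'Connell and Yor \cite{OY}, which goes back to Reich \cite{Reich} for queues. Product-form invariant measures for diffusions built along a reduced word were found by O'Connell and Ortmann \cite{OO}. Identifying a perpetuity with a stationary law is a classical device \cite{Ver}; see \cite{RV} for Dufresne and Burke type theorems with matrices. Our contribution is the use of \eqref{eq:intro} and stationarity in place of the inversion lemma.

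\subsection*{Structure of the paper}
Section \ref{section:main} fixes notation, states the conditional representation theorem and deduces the other two results. The theorem is proved in Section \ref{section:proof}. Two classical facts used on the way are proved in Section \ref{section:review}, so that we rely only on basic Lie theory, Girsanov's theorem and the Lusztig parametrization that enters the statements. Section \ref{section:questions} contains a question.

\section{Main results}
\label{section:main}

\subsection{Preliminaries}

\paragraph{Lie theory:} We refer to \cite{Spr} for the facts in this paragraph. The group $G$ is simply connected, and we view it as a group of matrices through a faithful representation. The simple roots are $\alpha_1,\dots,\alpha_r$, with reflections $s_i$ and Chevalley generators $(e_i,\alpha_i^\vee,f_i)$. Each such triple gives a homomorphism $\phi_i:SL_2\to G$, and we set
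$$x_i(u)=\exp(ue_i)\in U,\qquad y_i(u)=\exp(uf_i)\in N .$$
Recall that $[e_i,f_j]=0$ for $i\neq j$. We write $d^{\alpha_i^\vee}=\exp(\log(d)\,\alpha_i^\vee)$ for $d>0$.

The space $\afrak$ is identified with its dual through a positive multiple $\langle\cdot,\cdot\rangle$ of the Killing form. Put
$$c_i=\tfrac12\langle\alpha_i,\alpha_i\rangle,\qquad\text{so that}\qquad \alpha_i=c_i\,\alpha_i^\vee .$$
The Weyl chamber is $C=\{x\in\afrak : \alpha_i(x)>0 \text{ for all } i\}$. The longest element of the Weyl group is $w_0$, its length is $m$, and $\bar w_0\in G$ is any representative. For a reduced word $\bi=(i_1,\dots,i_m)$ of $w_0$, the roots
$$\beta_{\bi,j}=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j},\qquad 1\le j\le m,$$
are positive.

An element $g$ of the open set $NHU$ factors uniquely and continuously as $g=[g]_-[g]_0[g]_+$, and $[g]_{-0}$ stands for $[g]_-[g]_0$. The map $n\mapsto nB^+$ is a homeomorphism from $N$ onto an open subset of the flag manifold $G/B^+$. Since $\bar w_0B^+\bar w_0^{-1}=B$, the flag
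$$o:=\bar w_0B^+\in G/B^+$$
is fixed by $B$.

\paragraph{Total positivity:} By \cite[Proposition 2.7]{Lus}, the map
$$x_\bi:\R_{>0}^m\to U,\qquad x_\bi(\xi_1,\dots,\xi_m)=x_{i_1}(\xi_1)\cdots x_{i_m}(\xi_m),$$
is injective, and its image $\Upos$ is the same for all reduced words $\bi$ of $w_0$. The $\xi_j$ are called Lusztig parameters. Replacing the $x_i$ by the $y_i$ defines $\Npos$. The following fact is classical, see \cite[Theorem 8.7]{Lus} and \cite{BZ}. A proof is included in Section \ref{section:review}.

\begin{proposition}\label{prop:twist}
The formula $\Theta(g)=[g\bar w_0]_-$ defines a homeomorphism from $\Upos$ onto $\Npos$.
\end{proposition}

In terms of flags, $\Theta(g)$ is the element of $N$ such that
\begin{equation}\label{eq:theta}
\Theta(g)B^+=g\,o .
\end{equation}

\paragraph{Paths and Brownian motion:} A path is a continuous map $\pi:\R_+\to\afrak$ with $\pi_0=0$. Paths carry the topology of locally uniform convergence. Define $N_t(\pi)\in N$ and $B_t(\pi)\in B$ by
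\begin{equation}\label{eq:flow}
\dot N_t=N_t\,F(\pi_t),\quad N_0=\mathrm{Id},\quad F(x):=\sum_{i=1}^r c_i\,e^{-\alpha_i(x)}f_i,\qquad B_t(\pi)=N_t(\pi)e^{\pi_t}.
\end{equation}
If $X$ is a standard Brownian motion on $\afrak$, we write $X^{(\mu)}_t=X_t+\mu t$. Then $B_t(X^{(\mu)})$ is the hypoelliptic Brownian motion of \cite{Chh}. For $\mu\in C$, the strong law of large numbers shows that $t\mapsto\|F(X^{(\mu)}_t)\|$ is almost surely integrable on $\R_+$. By Gronwall's lemma $N_t$ is then bounded, so $\dot N_t$ is integrable and the limit $N_\infty(X^{(\mu)})\in N$ exists.

For $g\in\Upos$, the path $T_g\pi$ is defined by
\begin{equation}\label{eq:Tg}
B_t(T_g\pi)=[gB_t(\pi)]_{-0},\qquad t\ge0 .
\end{equation}
Its existence is proved in Subsection \ref{subsection:algebra}.

\begin{rmk}
Our $T_g$ is the transform written $T_{e^\theta ge^{-\theta}}$ in \cite{Chh}. The proof there uses the transform of \cite{crystals}, which is attached to the flow without the constants $c_i$, and $\theta$ is chosen so that $e^\theta x_i(\xi)e^{-\theta}=x_i(c_i\xi)$. Formula \eqref{eq:tau} below has these constants built in.
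\end{rmk}

\subsection{Conditional representation theorem}

We write $\gamma_a$ for a random variable with density $x^{a-1}e^{-x}/\Gamma(a)$ on $\R_{>0}$. For $\mu\in C$, let $\boldsymbol\gamma_{\bi,\mu}$ be a random vector whose $m$ coordinates are independent, the $j$-th being distributed as $\gamma_{\langle\beta_{\bi,j}^\vee,\mu\rangle}$.

\begin{thm}[Conditional representation]\label{thm:conditional}
Let $\mu\in C$ and $x_0\in\afrak$, let $\bi$ be a reduced word of $w_0$, and let $W$ be a standard Brownian motion on $\afrak$. For $g\in\Upos$, put $\Lambda^g=T_g(W^{(w_0\mu)})$.
\begin{enumerate}
\item[(i)] If $\Gamma=x_\bi(\boldsymbol\gamma_{\bi,\mu})$ is independent of $W$, then $x_0+\Lambda^\Gamma$ is a Brownian motion with drift $\mu$ started at $x_0$.
\item[(ii)] Almost surely, $N_t(\Lambda^g)\to\Theta(g)$ as $t\to\infty$, simultaneously for all $g\in\Upos$.
\item[(iii)] For every $g\in\Upos$, the process $x_0+\Lambda^g$ has the law of $x_0+X^{(\mu)}$ conditioned on $N_\infty(X^{(\mu)})=\Theta(g)$. Precisely, the laws of $x_0+\Lambda^{\Theta^{-1}(n)}$, $n\in\Npos$, form a regular conditional distribution of $x_0+X^{(\mu)}$ given $N_\infty(X^{(\mu)})=n$. It is weakly continuous in $n$, and it is the only version with this property.
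\end{enumerate}
\end{thm}

We postpone the proof to Section \ref{section:proof} and first draw the consequences.

\subsection{Exit law}

\begin{thm}[Exit law]\label{thm:exit}
Let $\mu\in C$. Almost surely $N_\infty(X^{(\mu)})\in\Npos$, and for every reduced word $\bi$ of $w_0$ we have
$$N_\infty(X^{(\mu)})=\Theta\big(x_\bi(\xi)\big)\qquad\text{with}\qquad \xi\eqlaw\boldsymbol\gamma_{\bi,\mu}.$$
\end{thm}

\begin{proof}
By parts (i) and (ii) of Theorem \ref{thm:conditional}, $N_\infty(X^{(\mu)})\eqlaw N_\infty(\Lambda^\Gamma)=\Theta(\Gamma)$. The map $\Theta\circ x_\bi$ is a continuous bijection from the $\sigma$-compact space $\R^m_{>0}$ onto $\Npos$. So $\Npos$ is a Borel set, the inverse map is Borel, and we take $\xi=(\Theta\circ x_\bi)^{-1}(N_\infty(X^{(\mu)}))$.
\end{proof}

\begin{example}[$A_1$ type]
Take $\afrak=\R$, $\alpha_1=2$ and $c_1=2$. Here $\Theta(x_1(\xi))=y_1(1/\xi)$, and we get Dufresne's identity $2\int_0^\infty e^{-2X^{(\mu)}_s}ds\eqlaw1/\gamma_\mu$.
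\end{example}

\begin{example}[$A_2$ type]
Take $c_1=c_2=1$ and $\bi=(1,2,1)$. Put $a=\alpha_1(\mu)$, $b=\alpha_2(\mu)$ and $E_i(s)=e^{-\alpha_i(X^{(\mu)}_s)}$. Reading off the three entries below the diagonal,
$$\left(\int_0^\infty\! E_1,\ \int_0^\infty\! E_2,\ \int_0^\infty\! E_1(s)\int_0^s\! E_2(u)\,du\,ds\right)\eqlaw\left(\frac1{\xi_1},\ \frac{\xi_1+\xi_3}{\xi_2\xi_3},\ \frac1{\xi_1\xi_2}\right),$$
where $\xi_1,\xi_2,\xi_3$ are independent gamma variables with parameters $a$, $a+b$, $b$.
\end{example}

\subsection{Beta-gamma algebra}

\begin{thm}[Beta-gamma identities]\label{thm:betagamma}
Let $\mu\in C$, let $\bi,\bi'$ be reduced words of $w_0$, and put $R_{\bi,\bi'}=x_{\bi'}^{-1}\circ x_\bi$. A random vector $\xi$ in $\R^m_{>0}$ has the law of $\boldsymbol\gamma_{\bi,\mu}$ if and only if $R_{\bi,\bi'}(\xi)$ has the law of $\boldsymbol\gamma_{\bi',\mu}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:exit}, each of the two conditions says that $\Theta(x_\bi(\xi))$ is distributed according to the exit law.
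\end{proof}

The identities listed in \cite{Chh} for the types $A_2$, $B_2$, $C_2$ and $G_2$ are the rank two cases, with $R_{\bi,\bi'}$ written out from the formulas of \cite{BZ}.

\section{Proof of the conditional representation theorem}
\label{section:proof}

\subsection{The path transform and its upper triangular factor}
\label{subsection:algebra}

Fix an index $i$, a number $\xi>0$ and a path $\pi$. Define
\begin{equation}\label{eq:tau}
D_t=1+\xi c_i\int_0^te^{-\alpha_i(\pi_s)}ds,\qquad
(\tau_{i,\xi}\pi)_t=\pi_t+\log(D_t)\,\alpha_i^\vee,\qquad
\xi(t)=\frac{\xi\,e^{-\alpha_i(\pi_t)}}{D_t}.
\end{equation}

\begin{lemma}\label{lemma:exchange}
For all $t\ge0$, we have $x_i(\xi)\,B_t(\pi)=B_t(\tau_{i,\xi}\pi)\,x_i(\xi(t))$.
\end{lemma}

\begin{proof}
Put $\eta=\tau_{i,\xi}\pi$ and
$$M_t=\phi_i\begin{pmatrix}D_t&\xi\\0&D_t^{-1}\end{pmatrix}=D_t^{\alpha_i^\vee}\,x_i(\xi/D_t).$$
We claim that
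\begin{equation}\label{eq:lax}
\dot M_t=M_tF(\pi_t)-F(\eta_t)M_t .
\end{equation}
For $j\ne i$ we have $M_tf_jM_t^{-1}=D_t^{-\alpha_j(\alpha_i^\vee)}f_j=e^{\alpha_j(\pi_t)-\alpha_j(\eta_t)}f_j$, so the terms in $f_j$ cancel. The terms in $f_i$ are computed in $SL_2$. With $k=c_ie^{-\alpha_i(\pi_t)}$ we have $\dot D=k\xi$ and $c_ie^{-\alpha_i(\eta_t)}=k/D^2$, and
$$k\begin{pmatrix}D&\xi\\0&D^{-1}\end{pmatrix}\begin{pmatrix}0&0\\1&0\end{pmatrix}
-\frac k{D^2}\begin{pmatrix}0&0\\1&0\end{pmatrix}\begin{pmatrix}D&\xi\\0&D^{-1}\end{pmatrix}
=\begin{pmatrix}k\xi&0\\0&-k\xi/D^2\end{pmatrix}
=\frac d{dt}\begin{pmatrix}D&\xi\\0&D^{-1}\end{pmatrix}.$$
This proves \eqref{eq:lax}. Consequently $N_t(\eta)M_t$ and $x_i(\xi)N_t(\pi)$ both solve $\dot Y_t=Y_tF(\pi_t)$ with $Y_0=x_i(\xi)$, so they are equal. Multiply on the right by $e^{\pi_t}$ and use $M_te^{\pi_t}=e^{\eta_t}x_i(\xi(t))$.
\end{proof}

Now let $g=x_\bi(\xi_1,\dots,\xi_m)$. Define paths by
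\begin{equation}\label{eq:chain}
\pi^m=\pi,\qquad \pi^{j-1}=\tau_{i_j,\xi_j}\pi^j\quad(j=m,\dots,1),
\end{equation}
and let $\xi_j(t)>0$ be the function given by \eqref{eq:tau} at the $j$-th step. Applying Lemma \ref{lemma:exchange} $m$ times gives
\begin{equation}\label{eq:gauss}
g\,B_t(\pi)=B_t(\pi^0)\,g_t,\qquad g_t:=x_\bi\big(\xi_1(t),\dots,\xi_m(t)\big)\in\Upos .
\end{equation}
This is a Gauss decomposition. Hence $T_g\pi$ exists and equals $\pi^0$.

We now let \eqref{eq:gauss} act on the flags $B^+$ and $o$.

\begin{lemma}\label{lemma:flags}
Let $g\in\Upos$, let $\pi$ be a path and put $\eta=T_g\pi$. For all $t\geq0$,
\begin{align}
N_t(\eta)B^+&=g\,N_t(\pi)B^+,\label{eq:flag1}\\
N_t(\eta)^{-1}\,\Theta(g)&=e^{\eta_t}\,\Theta(g_t)\,e^{-\eta_t}.\label{eq:flag2}
\end{align}
\end{lemma}

\begin{proof}
The first identity holds because $e^{\pi_t}$, $e^{\eta_t}$ and $g_t$ lie in $B^+$. For the second, recall that $B_t(\pi)$ fixes $o$. By \eqref{eq:theta} and \eqref{eq:gauss},
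$$\Theta(g)B^+=g\,o=g\,B_t(\pi)\,o=B_t(\eta)\,g_t\,o=N_t(\eta)\,e^{\eta_t}\Theta(g_t)e^{-\eta_t}B^+ .$$
Both $\Theta(g)$ and $N_t(\eta)\,e^{\eta_t}\Theta(g_t)e^{-\eta_t}$ lie in $N$, so they coincide.
\end{proof}

\subsection{Stationarity and the end of the proof}

The only probabilistic input is the following statement in rank one, due to Matsumoto and Yor \cite{MY} and O'Connell and Yor \cite{OY}. It is proved in Section \ref{section:review}.

\begin{proposition}\label{prop:burke}
Let $\nu\in\afrak$ satisfy $a:=\langle\alpha_i^\vee,\nu\rangle>0$. Let $\pi$ be a Brownian motion with drift $s_i\nu$, and let $\xi\eqlaw\gamma_a$ be independent of $\pi$. Then $\tau_{i,\xi}\pi$ is a Brownian motion with drift $\nu$, and $\xi(t)\eqlaw\gamma_a$ for every $t\ge0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:conditional}]
The starting point only translates the processes, so we take $x_0=0$. Write $\pi=W^{(w_0\mu)}$, $\Gamma=x_\bi(\xi_1,\dots,\xi_m)$ and $\eta=\Lambda^\Gamma$. We use the notation of \eqref{eq:chain} and \eqref{eq:gauss} with $g=\Gamma$.

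\medskip\noindent\emph{Part (i).} Put $\mu_j=s_{i_j}\cdots s_{i_1}\mu$. Then $\mu_0=\mu$, $\mu_m=w_0\mu$, and
$$\mu_j=s_{i_j}\mu_{j-1},\qquad\langle\alpha_{i_j}^\vee,\mu_{j-1}\rangle=\langle\beta_{\bi,j}^\vee,\mu\rangle>0 .$$
The path $\pi^j$ is a function of $W,\xi_{j+1},\dots,\xi_m$, so it is independent of $\xi_j$. By Proposition \ref{prop:burke} and descending induction on $j$, each $\pi^j$ is a Brownian motion with drift $\mu_j$, and
\begin{equation}\label{eq:stationary}
\xi_j(t)\eqlaw\xi_j\qquad\text{for all }t\ge0,\ 1\le j\le m .
\end{equation}
In particular, $\eta=\pi^0$ is a Brownian motion with drift $\mu$.

\medskip\noindent\emph{Part (ii).} Let $\varepsilon>0$. By \eqref{eq:stationary} and the continuity of $\Theta\circ x_\bi$, there is a compact set $K\subset N$ such that $\P(\Theta(\Gamma_t)\in K)\ge1-\varepsilon$ for all $t$. The exponential map is a homeomorphism from the Lie algebra $\nfrak$ onto $N$. Conjugation by $e^{\eta_t}$ multiplies the root space of $-\beta$ in $\nfrak$ by $e^{-\beta(\eta_t)}$, which tends to $0$ almost surely because $\eta_t/t\to\mu\in C$. Therefore $e^{\eta_t}ne^{-\eta_t}\to\mathrm{Id}$ uniformly in $n\in K$, almost surely.

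As $\varepsilon$ is arbitrary, the right side of \eqref{eq:flag2} tends to $\mathrm{Id}$ in probability. The left side tends almost surely to $N_\infty(\eta)^{-1}\Theta(\Gamma)$. Hence
$$N_\infty(\eta)=\Theta(\Gamma)\qquad\text{almost surely.}$$

To pass from $\Gamma$ to all $g$, we use \eqref{eq:flag1} twice. First, almost surely,
$$N_t(\pi)B^+=\Gamma^{-1}N_t(\eta)B^+\longrightarrow\Gamma^{-1}\Theta(\Gamma)B^+=o .$$
The convergence $N_t(\pi)B^+\to o$ concerns $W$ alone. Whenever it holds, we have for every $g\in\Upos$
$$N_t(\Lambda^g)B^+=g\,N_t(\pi)B^+\longrightarrow g\,o=\Theta(g)B^+,$$
that is, $N_t(\Lambda^g)\to\Theta(g)$.

\medskip\noindent\emph{Part (iii).} By (i) and (ii), the pair $(X^{(\mu)},N_\infty(X^{(\mu)}))$ has the law of $(\Lambda^\Gamma,\Theta(\Gamma))$. Let $\rho$ be the law of $\Theta(\Gamma)$. Since $\Gamma$ is independent of $W$, for bounded measurable $\Psi$ and $\varphi$,
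$$\E\big[\Psi(X^{(\mu)})\,\varphi(N_\infty(X^{(\mu)}))\big]=\int_{\Npos}\E\big[\Psi(\Lambda^{\Theta^{-1}(n)})\big]\,\varphi(n)\,\rho(dn).$$
So these laws form a regular conditional distribution. By \eqref{eq:Tg}, $e^{\Lambda^g_t}=[gB_t(\pi)]_0$ is jointly continuous in $(g,t)$. Since $\Theta^{-1}$ is continuous, the law of $\Lambda^{\Theta^{-1}(n)}$ is weakly continuous in $n$. Finally, $\rho$ charges every non-empty open subset of $\Npos$, because $\boldsymbol\gamma_{\bi,\mu}$ has a positive density. Two continuous versions agree $\rho$-almost everywhere, and hence everywhere.
\end{proof}

\section{Review of the two classical ingredients}
\label{section:review}

\subsection{Brownian motions with opposite drifts}

\begin{proof}[Proof of Proposition \ref{prop:burke}]
Write $\alpha=\alpha_i$, $c=c_i$ and $\eta=\tau_{i,\xi}\pi$. The orthogonal projections of $\eta$ and $\pi$ on $\ker\alpha$ coincide. This common projection is a Brownian motion independent of $(\xi,\alpha(\pi))$, and its drift is the projection of $\nu$. The process $\alpha(\pi)$ is a real Brownian motion with variance $2ct$ and drift $-ca$, and $\alpha(\eta)$ is a function of $(\xi,\alpha(\pi))$. So for the first claim it is enough to show that $\alpha(\eta)$ is a Brownian motion with variance $2ct$ and drift $ca=\alpha(\nu)$.

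Put $Z_t=\log\xi(t)$. From \eqref{eq:tau} we get $\log D_t=c\int_0^te^{Z_s}ds$, and therefore
\begin{equation}\label{eq:inout}
\alpha(\pi_t)=Z_0-Z_t-c\int_0^te^{Z_s}ds,\qquad
\alpha(\eta_t)=Z_0-Z_t+c\int_0^te^{Z_s}ds .
\end{equation}
The variable $Z_0$ has density $\psi^2$, where $\psi(z)^2=e^{az-e^z}/\Gamma(a)$ and $\psi>0$. The first equality in \eqref{eq:inout} says that
$$dZ_t=\sqrt{2c}\,db_t+c\,(a-e^{Z_t})\,dt=\sqrt{2c}\,db_t+2c\,\frac{\psi'}{\psi}(Z_t)\,dt$$
for a standard Brownian motion $b$ independent of $Z_0$.

Fix $T>0$. Let $\mathbb M$ be the $\sigma$-finite law on $C([0,T],\R)$ of $\sqrt{2c}\,b$ started from Lebesgue measure. By Girsanov's theorem \cite[Chapter VIII]{RY} and It\^o's formula for $\log\psi$, the law of $(Z_t)_{t\le T}$ has density
$$\psi(z_0)\,\psi(z_T)\,\exp\left(-c\int_0^T\frac{\psi''}{\psi}(z_s)\,ds\right)$$
with respect to $\mathbb M$. Indeed, the formula holds on the set of trajectories that stay in $(-n,n)$, where the drift is bounded and Lipschitz, and these sets exhaust $C([0,T],\R)$. Both $\mathbb M$ and the density are invariant under time reversal. Hence $\hat Z_t:=Z_{T-t}$ has the same law as $Z$ on $[0,T]$. In particular $\xi(T)\eqlaw\xi$, which is the second claim.

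By the second equality in \eqref{eq:inout},
$$\alpha(\eta_T)-\alpha(\eta_{T-t})=-\left(\hat Z_0-\hat Z_t-c\int_0^te^{\hat Z_s}ds\right),\qquad 0\le t\le T .$$
By the first equality, the right side has the law of $(-\alpha(\pi_t))_{t\le T}$, a Brownian motion with variance $2ct$ and drift $ca$. Reversing the increments of a Brownian motion with drift preserves its law. So $(\alpha(\eta_t))_{t\le T}$ has this law too, and $T$ is arbitrary.
\end{proof}

\subsection{The map \texorpdfstring{$\Theta$}{Theta}}

\begin{proof}[Proof of Proposition \ref{prop:twist}]
Put $\bar s_i=\phi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $u,v>0$ and $d=1+uv$, multiplication in $SL_2$ gives
\begin{equation}\label{eq:sl2}
x_i(u)\,\bar s_i=y_i(1/u)\,u^{\alpha_i^\vee}x_i(-1/u),\qquad
x_i(u)\,y_i(v)=y_i(v/d)\,x_i(ud)\,d^{\alpha_i^\vee}.
\end{equation}
Let $o_k=\bar s_{i_k}\cdots\bar s_{i_1}B^+$, so that $o_0=B^+$ and $o_m=o$. We show by induction on $k$ that for all $\xi_1,\dots,\xi_k>0$ there are $q_1,\dots,q_k>0$ with
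\begin{equation}\label{eq:twist}
x_{i_1}(\xi_1)\cdots x_{i_k}(\xi_k)\,o_k=y_{i_k}(q_k)\cdots y_{i_1}(q_1)\,B^+ .
\end{equation}
The case $k=0$ is trivial. For $k\geq1$, the flag $o_{k-1}$ is fixed by $H$. It is also fixed by every $x_{i_k}(u)$, because $\beta_{\bi,k}$ is a positive root. The first relation in \eqref{eq:sl2} thus gives $x_{i_k}(\xi_k)\,o_k=y_{i_k}(1/\xi_k)\,o_{k-1}$.

Now move $y_{i_k}$ to the far left. It commutes with $x_j$ for $j\ne i_k$, and it passes $x_{i_k}$ by the second relation in \eqref{eq:sl2}. Then move the factors $d^{\alpha_{i_k}^\vee}$ to the far right, where $o_{k-1}$ absorbs them. Each move multiplies parameters by positive numbers. We arrive at
$$y_{i_k}(q_k)\,x_{i_1}(\xi_1')\cdots x_{i_{k-1}}(\xi'_{k-1})\,o_{k-1},\qquad q_k,\xi_1',\dots,\xi'_{k-1}>0,$$
and the induction hypothesis gives \eqref{eq:twist}.

The word $(i_m,\dots,i_1)$ is also a reduced word of $w_0$. So the case $k=m$ shows that $\Theta$ is defined on $\Upos$ and takes values in $\Npos$. It is continuous because the Gauss decomposition is.

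Let $\sigma$ be the involutive automorphism of $G$ that exchanges $x_i(u)$ with $y_i(u)$ and acts on $H$ by inversion. It exchanges $B$ with $B^+$ and $\Upos$ with $\Npos$, and $\sigma(\bar w_0)$ represents $w_0$. For $g\in\Upos$ and $n\in N$, the relation $n=\Theta(g)$ means that $n^{-1}g$ belongs to the set $B^+\bar w_0=\bar w_0B$. This set is stable under $h\mapsto\sigma(h)^{-1}$. Hence $n=\Theta(g)$ implies $\sigma(g)=\Theta(\sigma(n))$. In other words, $\sigma\circ\Theta$ is a continuous involution of $\Upos$, and so $\Theta$ is a homeomorphism onto $\Npos$.
\end{proof}

\section{An open question}
\label{section:questions}

The proof of part (i) uses only the transforms \eqref{eq:tau} and reflections, so it applies to any finite Coxeter group. The Lie group is needed to show that the composite transform can be described without reference to a reduced word. This suggests a variant of a question asked in \cite{Chh}.

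\begin{question}
For a non-crystallographic Coxeter group, is there a change of parameters under which the chains \eqref{eq:chain} attached to two reduced words of $w_0$ define the same path transform?
\end{question}

\begin{thebibliography}{BBO09}

\bibitem[BZ97]{BZ} A.~Berenstein and A.~Zelevinsky. Total positivity in Schubert varieties. \emph{Comment. Math. Helv.} 72 (1997), 128--166.

\bibitem[BBO05]{BBO} P.~Biane, P.~Bougerol and N.~O'Connell. Littelmann paths and Brownian paths. \emph{Duke Math. J.} 130 (2005), 127--167.

\bibitem[BBO09]{BBO2} P.~Biane, P.~Bougerol and N.~O'Connell. Continuous crystal and Duistermaat--Heckman measure for Coxeter groups. \emph{Adv. Math.} 221 (2009), 1522--1583.

\bibitem[Chh13]{thesis} R.~Chhaibi. \emph{Littelmann path model for geometric crystals, Whittaker functions on Lie groups and Brownian motion}. PhD thesis, arXiv:1302.0902.

\bibitem[Chh14a]{Chh} R.~Chhaibi. Beta-gamma algebra identities and Lie-theoretic exponential functionals of Brownian motion. arXiv:1404.7029.

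\bibitem[Chh14b]{crystals} R.~Chhaibi. Littelmann path model for geometric crystals. arXiv:1405.6437.

\bibitem[Duf90]{Duf} D.~Dufresne. The distribution of a perpetuity, with applications to risk theory and pension funding. \emph{Scand. Actuar. J.} (1990), 39--79.

\bibitem[Lus94]{Lus} G.~Lusztig. Total positivity in reductive groups. In \emph{Lie theory and geometry}, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem[MY01]{MY} H.~Matsumoto and M.~Yor. A relationship between Brownian motions with opposite drifts via certain enlargements of the Brownian filtration. \emph{Osaka J. Math.} 38 (2001), 383--398.

\bibitem[OO14]{OO} N.~O'Connell and J.~Ortmann. Product-form invariant measures for Brownian motion with drift satisfying a skew-symmetry type condition. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 11 (2014), 307--329.

\bibitem[OY01]{OY} N.~O'Connell and M.~Yor. Brownian analogues of Burke's theorem. \emph{Stochastic Process. Appl.} 96 (2001), 285--304.

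\bibitem[Rei57]{Reich} E.~Reich. Waiting times when queues are in tandem. \emph{Ann. Math. Statist.} 28 (1957), 768--773.

\bibitem[RY99]{RY} D.~Revuz and M.~Yor. \emph{Continuous martingales and Brownian motion}. Third edition, Springer, 1999.

\bibitem[RV14]{RV} B.~Rider and B.~Valk\'o. Matrix Dufresne identity. arXiv:1409.1954.

\bibitem[Spr98]{Spr} T.~A.~Springer. \emph{Linear algebraic groups}. Second edition, Birkh\"auser, 1998.

\bibitem[Ver79]{Ver} W.~Vervaat. On a stochastic difference equation and a representation of non-negative infinitely divisible random variables. \emph{Adv. in Appl. Probab.} 11 (1979), 750--783.

\end{thebibliography}

\end{document}
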